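# Whitney equisingularity of Newton non-degenerate families beyond local tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyral and Oka proved that a family of non-degenerate hypersurfaces with constant Newton polyhedron is Whitney equisingular if it is uniformly locally tame. We replace this hypothesis by a strictly weaker condition on the Newton polyhedron alone. The new condition always holds when the critical locus has dimension at most one, and this bound is sharp. We also prove the converse of the Eyral–Oka theorem, and we show that local tameness is combinatorial and automatically uniform.

## 1. Introduction

### 1.1 Setting

Let $f(t,z)=f_t(z)$ be a non-zero holomorphic germ at the origin of $\mathbb C^p\times\mathbb C^n$ with $f(t,0)=0$. Put $V=f^{-1}(0)$ and $T=\mathbb C^p\times\{0\}$. The family is *Whitney equisingular* if, near the origin, $V$ has a Whitney stratification with $T$ as a stratum. The embedded topological type of $f_t^{-1}(0)$ is then constant.

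For $I\subseteq\{1,\dots,n\}$, let $\mathbb C^I$ be the coordinate subspace, $\mathbb C^{*I}$ its open torus, and $O_I=\mathbb C^p\times\mathbb C^{*I}$. The *canonical partition* consists of the sets $O_I\cap V$ and $O_I\setminus V$.

Let $P\subset\mathbb R^n_+$ be a Newton polyhedron with $0\notin P$. For a series $h$ and a face $\sigma$, let $h_\sigma$ be the sum of the terms with exponent in $\sigma$. We call $h$ *$P$-non-degenerate* if its support lies in $P$ and, for every compact face $\sigma$, the polynomial $h_\sigma$ has no critical point in $(\mathbb C^*)^n$. Equivalently, $\Gamma_+(h)=P$ and $h$ is non-degenerate in the sense of [K].

We call $f$ a *Newton family* with polyhedron $P$ if $f_0$ is $P$-non-degenerate and every $f_t$ has support in $P$. Equivalently, $f_0$ is non-degenerate and the Newton boundary is constant.

A set $I$ is *vanishing* if $P\cap\mathbb R^I=\emptyset$, that is, if $f_0$ vanishes on $\mathbb C^I$. Write $u=(z_i)_{i\in I}$, and let $\pi_I:\mathbb R^n\to\mathbb R^{I^c}$ be the projection. The essential non-compact faces of [EO1] with direction $I$ are the faces $P\cap\pi_I^{-1}(\delta)$, where $\delta$ is a compact face of $\pi_IP$. The definitions of [EO1] therefore read as follows.

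- $f_0$ is *locally tame along* $\mathbb C^I$ if $f_0(u,\cdot)$ is $\pi_IP$-non-degenerate for all small $u\in\mathbb C^{*I}$.
- A Newton family is *admissible* if, for every vanishing $I$, the function $f(t,u,\cdot)$ is $\pi_IP$-non-degenerate for all $(t,u)\in O_I$ near the origin. This is uniform local tameness.

### 1.2 Known results

Briançon [B] showed that Newton families of isolated singularities are Whitney equisingular. Oka [O1, O2] stratified non-isolated singularities under additional conditions, such as the "simultaneous IND-condition". He also proved regularity along $T$ alone without such conditions [O3, Ch. V], but this does not imply equisingularity.

The main theorem of Eyral and Oka is the following.

**Theorem** ([EO1, Theorem 3.8]). *The canonical partition of an admissible polynomial family is a Whitney stratification.*

It has been extended to mixed polynomials [EO2], to products and complete intersections [EO3], and to hypersurfaces in toric varieties [DS]. Each of these extensions assumes uniform local tameness. See also [In] on locally tame complete intersections. For one-dimensional critical loci, there are topological triviality results without tameness (see [D, EOR]), but they do not give Whitney regularity.

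### 1.3 New results

Fix a vanishing set $I$. For $b\in\pi_IP$, consider the fibre
$$P_b=\{a\in\mathbb R^I:(a,b)\in P\}.$$
For a polyhedron $R$ and a weight $\omega$, let $R^\omega$ be the face on which $\omega$ is minimal. Let $\partial_cR$ be the union of the compact faces of $R$. Put
$$L=\{i\notin I: e_i\in\pi_IP\}=\{i\notin I:\ \partial f_0/\partial z_i\not\equiv0\text{ on }\mathbb C^I\}.$$

**Definition.**

- $P$ satisfies the *orthant condition at* $I$ if $P_b$ is a translate of $\mathbb R_+^I$ for every $b\in\partial_c(\pi_IP)$.
- $I$ is *obstructed* if there are $\omega\in\mathbb R^I_{>0}$ and $b\in\partial_c(\pi_IP)$, with $b_i=0$ for all $i\in L$, such that the following holds. One can choose a segment in $P_b^\omega$ and a segment in each $P_{e_i}^\omega$, $i\in L$, whose $|L|+1$ directions are linearly independent.

Both notions depend only on $P$. The orthant condition implies that $I$ is unobstructed, because $P_b^\omega$ is then a point. All the segments are orthogonal to $\omega$, so
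$$I\text{ obstructed}\ \Longrightarrow\ |I|-|L|\ge2.\tag{1}$$

Let $\Sigma$ be the critical locus of $f$, and put $\Sigma_I=\Sigma\cap O_I$.

**Theorem A.** *Let $f$ be a Newton family with $f_0$ singular at $0$. Suppose that every $I$ for which $\operatorname{Crit}(f_0)\cap\mathbb C^{*I}$ has dimension at least $2$ at the origin is unobstructed. Then $V\setminus\Sigma$ and the sets $\Sigma_I$ form a Whitney stratification of $V$ near the origin, with $\Sigma_\emptyset=T$. In particular, the family is Whitney equisingular.*

**Corollary 1.** *Every Newton family with $\dim\operatorname{Crit}(f_0)\le1$ is Whitney equisingular. So is every Newton family with $n\le3$.*

Thus Briançon's theorem holds with no extra hypothesis for one-dimensional critical loci, in any number of variables. The case $n=3$ may overlap with [O1, O2], and we claim no priority for it.

**Theorem B.** *Suppose that $f_t$ is non-degenerate for a dense set of small $t$. The following are equivalent.*

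1. *The canonical partition is a Whitney stratification near the origin.*
2. *$f$ is an admissible Newton family.*
3. *$f$ is a Newton family, and the single function $f_0$ is locally tame along every vanishing subspace.*
4. *$f$ is a Newton family whose polyhedron satisfies the orthant condition at every vanishing $I$.*

The implication (2)⇒(1) is the Eyral–Oka theorem. Its converse, and the equivalence with (3) and (4), are new to our knowledge. So the hypothesis of [EO1] cannot be weakened unless the stratification is changed, as it is in Theorem A.

By Theorem B, admissible families satisfy the hypothesis of Theorem A. The converse fails. For example, take
$$f_0=x(u_1^d+u_2^d+u_3^d)+y^e,\qquad d,e\ge2.$$
The only set to check is $I=\{u_1,u_2,u_3\}$. Here $L=\{x\}$, $b=(0,e)$ and $P_b=\mathbb R^3_+$, so $I$ is unobstructed. But $P_{e_x}$ is not an orthant, so no non-degenerate function with this polyhedron is locally tame.

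Section 7 removes the uniformity hypothesis from the equisingularity theorem of [EO3]. Section 8 gives a generic result for every polyhedron. It also shows that both bounds in Corollary 1 are sharp.

We do not claim that the hypothesis of Theorem A is necessary for an individual family. We do not treat mixed polynomials or singular toric ambient spaces.

## 2. Tools

Write $\theta_i=z_i\,\partial/\partial z_i$. For a polyhedron $R$, put $m_R(z)=\sum|z^\alpha|$, summed over the vertices of $R$. Let $\operatorname{dir}R$ be its direction space. The letter $C$ denotes constants. We use the following standard facts.

**(F1) Leading terms.** Consider an analytic arc with $t(s)\to0$ and $z_i=\bar z_is^{w_i}+\cdots$, where $w_i>0$ and $\bar z_i\neq0$. Let $d=\min_R w$. A series $h(t,z)$ with $z$-support in $R$ equals $s^d h_{R^w}(0,\bar z)+o(s^d)$ along the arc, and $m_R\asymp s^d$.

If a polynomial $h$ with support in a polytope $\sigma$ vanishes at a torus point $\bar z$, then $(\theta_ih(\bar z))_i\in\operatorname{dir}\sigma\otimes\mathbb C$. Indeed, this vector equals $\sum c_\alpha\bar z^\alpha(\alpha-\alpha_0)$ for any $\alpha_0\in\sigma$.

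**(F2) Toric cones** [GKZ, Ch. 5]. Let $\sigma$ be a lattice polytope in an affine hyperplane missing $0$. Let $Y_\sigma$ be the closure of the set of vectors $(z^\alpha)_\alpha$, where $\alpha$ runs over the lattice points of $\sigma$ and $z$ lies in the torus. Then $Y_\sigma$ is an irreducible cone of dimension $\dim\sigma+1$. Its non-zero points are exactly the vectors with entries $z^\alpha$ on some face of $\sigma$ and $0$ off that face.

**(F3) Verdier's condition** [V]. A stratum $X$ is *(w)-regular* over $S$ if, locally along $S$,
$$\operatorname{dist}(\xi,T_{q''}X)\le C|q''-q'|\,|\xi|\qquad(q''\in X,\ q'\in S,\ \xi\in T_{q'}S).$$
This condition is invariant under biholomorphisms. For semianalytic strata it implies Whitney's condition (b).

**(F4) The $w_f$ theorem** [BMM, Theorem 4.3.2], [P]. Let $F$ be holomorphic on an open subset of $\mathbb C^N$, and let $S$ be a stratum of a Whitney stratification of $F^{-1}(0)$. Then, locally along $S$,
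$$|dF_{q''}(\xi)|\le C|q''-q'|\,|dF_{q''}|\,|\xi|\qquad(q''\in\mathbb C^N,\ q'\in S,\ \xi\in T_{q'}S).$$

The next lemma is classical (compare [K, Y]).

**Lemma 2.1.** *Let $f(t,z)$ have $z$-support in $P$.*

(a) *Near the origin, $|f|+|\partial_tf|\le Cm_P$.*

(b) *$f_0$ is $P$-non-degenerate if and only if $m_P\le C\sum_i|\theta_if|$ near the origin of $\mathbb C^p\times\mathbb C^n$.*

*Proof.* (a) Write $f=\sum h_\alpha(t,z)z^\alpha$, summed over the finitely many coordinatewise minimal lattice points of $P$. By convexity, $|z^\alpha|\le m_P$ on the unit polydisc.

(b) If the inequality fails, curve selection gives an arc as in (F1) along which $\sum|\theta_if|/m_P\to0$. Then $\bar z$ is a critical point of $(f_0)_{P^w}$. Conversely, such a critical point violates the inequality along the arc $t=0$, $z_i=\bar z_is^{w_i}$. ∎

The following lemma is a standard purity statement for integral dependence.

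**Lemma 2.2.** *Let $\phi$ and $g=(g_1,\dots,g_N)\not\equiv0$ be holomorphic on a connected manifold $X$. Let $D\subset X$ be analytic of codimension greater than $N$. If $|\phi|\le C|g|$ holds locally on $X\setminus D$, then it holds locally on $X$.*

*Proof.* Let $\nu:\tilde X\to X$ be the normalized blow-up of the ideal $(g)$. Its fibres have dimension at most $N-1$, so $\nu^{-1}(D)$ has codimension at least $2$.

On a chart where $g_i\circ\nu$ generates the ideal, $(\phi/g_i)\circ\nu$ is locally bounded off $\nu^{-1}(D)$. By normality it is holomorphic there, and hence on the whole chart. Since $\nu$ is proper, the claim follows. ∎

## 3. The critical locus of a Newton family

In Sections 3 and 4, $f$ is a Newton family and $f_0$ is singular at $0$. For a vanishing set $I$, put $\pi=\pi_I$ and $M=(I\cup L)^c$. Write $z=(u,x,y)\in\mathbb C^I\times\mathbb C^L\times\mathbb C^M$, and set
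$$a_i(t,u)=\frac{\partial f}{\partial x_i}(t,u,0,0),\qquad g(t,u,y)=f(t,u,0,y),\qquad Q=P\cap\mathbb R^{I\cup M}.$$

For $i\in L$, the point $e_i$ is a vertex of $\pi P$, so $P_{e_i}\times\{e_i\}$ is a face of $P$. Hence $a_i(0,\cdot)$ has Newton polyhedron $P_{e_i}$. Similarly, $g(0,\cdot,\cdot)$ has Newton polyhedron $Q$, which may be empty. The compact faces of $\pi Q$ are the compact faces of $\pi P$ contained in $\mathbb R^M$.

**Lemma 3.1.** *The following hold near the origin.*

(a) *$\Sigma=\{\partial_zf=0\}$, and $m_P=f=0$ on $\Sigma$. The set $\Sigma_I$ is empty unless $I$ is vanishing, in which case $\Sigma_I=\{a_i=0,\ i\in L\}\subseteq O_I$.*

(b) *The differentials $d_ua_i$, $i\in L$, are independent along $\Sigma_I$. So $\Sigma_I$ is smooth, and its non-empty $t$-fibres have dimension $|I|-|L|$.*

(c) *$V\setminus\Sigma$ and all the $\Sigma_I$ are (w)-regular over $T$.*

(d) *If $\Sigma_I$ accumulates at the origin, so does $\Sigma_I\cap\{t=0\}$.*

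*Proof.* Lemma 2.1 gives
$$m_P+|f|+|\partial_tf|\le C\sum_i|\theta_if|.\tag{2}$$
This proves (a), since $m_P>0$ on $O_I$ when $I$ is not vanishing. It also gives $|\partial_tf|\le C|z|\,|\partial_zf|$, which proves (c) for $V\setminus\Sigma$.

Let $(t,u)\in\Sigma_I$ and $\zeta\in\mathbb C^L$. Substitute $z=(u,\varepsilon\zeta,0)$ in (2), divide by $\varepsilon$, and let $\varepsilon\to0$. With $B=(\theta_ja_i)_{i\in L,\,j\in I}$, we obtain
$$\sum_{i\in L}|\zeta_i|\,m_{P_{e_i}}(u)+\Big|\sum_{i\in L}\zeta_i\,\partial_ta_i\Big|\le C\,|B^{\mathsf T}\zeta|.$$
The first term shows that $B^{\mathsf T}$ is injective, which proves (b).

By duality, the second term shows that for each $\tau\in\mathbb C^p$ the least-norm solution of $B\eta=-\partial_ta(\tau)$ satisfies $|\eta|\le C|\tau|$. Thus $(\tau,(u_j\eta_j)_{j\in I})$ is a smooth vector field tangent to $\Sigma_I$. Its $u$-component has norm at most $C|u|\,|\tau|$, which proves (c).

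For (d), start at a point $(t_1,u)\in\Sigma_I$ very close to the origin and follow this field with $\tau=-t_1$. Each $\log|u_j|$ changes at rate at most $C|t_1|$. So the trajectory stays in a compact subset of $\Sigma_I$ until time $1$. It ends at a point $(0,u')$ with $|u'|\le e^{C|t_1|}|u|$. ∎

## 4. Proof of Theorem A

Call a point $q=(t,u)\in\Sigma_I$ *regular* if $Q=\emptyset$ or if $g(q,\cdot)$ is $\pi Q$-non-degenerate. Unlike tameness, this condition ignores the variables $x$ and is imposed only on the critical locus.

**Proposition 4.1.** *Let $q\in\Sigma_I$ be a regular point near the origin. Then $V\setminus\Sigma$ and all the $\Sigma_J$, $J\ne I$, are (w)-regular over $\Sigma_I$ at $q$.*

*Proof.* We show that, in suitable coordinates at $q$, the function $f$ is a Newton family with parameter space $\Sigma_I$.

Write
$$f=\sum_{i\in L}x_iA_i(t,u,x,y)+g(t,u,y),$$
so that $A_i(t,u,0,0)=a_i$. By Lemma 3.1(b), we can choose functions $t'$ of $(t,u)$ such that $(t',a)$ are coordinates on $O_I$ centred at $q$. With $v_i=A_i$, the functions $(t',v,x,y)$ are then coordinates on the ambient space at $q$. In them,
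$$\Sigma_I=\{v=x=y=0\},\qquad f=\sum_{i\in L}v_ix_i+G,\qquad G=\sum_{\gamma\in\pi Q}b_\gamma(t',v,x,y)\,y^\gamma .$$
Here $b_\gamma$ is the coefficient of $y^\gamma$ in $g$, expressed in the new coordinates. In particular, $\sum b_\gamma(0)y^\gamma=g(q,y)$.

Let $P'$ be the Newton polyhedron in the variables $(v,x,y)$ generated by $\pi Q$ and the exponents of the monomials $v_ix_i$. The support of $f$ lies in $P'$.

At $t'=0$, the terms of $(b_\gamma-b_\gamma(0))y^\gamma$ are proper multiples of $y^\gamma$, so they lie on no compact face of $P'$. Each compact face function is therefore of the form
$$\sum_{i\in L'}v_ix_i+g(q,\cdot)_\delta,$$
where $L'\subseteq L$, the set $\delta$ is empty or a compact face of $\pi Q$, and $L'$ and $\delta$ are not both empty. If $L'\ne\emptyset$, a $v_i$-derivative is non-zero on the torus. If $L'=\emptyset$, there is no critical point in the torus because $q$ is regular. So $f$ is a Newton family with parameter $t'$ and polyhedron $P'$.

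It remains to compare the strata. By Lemma 3.1(a) for the new family, $m_{P'}=0$ on $\Sigma$. So every monomial $y^\gamma$ with $\gamma\in\pi Q$ vanishes on $\Sigma$. The derivatives $\partial_{v_i}G$ and $\partial_{x_i}G$ lie in the ideal generated by these monomials. The equations $\partial_{v_i}f=\partial_{x_i}f=0$ therefore give $x=v=0$ on $\Sigma$.

Hence, near $q$, both the old and the new partition of $\Sigma$ are determined by which $y_k$ vanish, and they coincide. Lemma 3.1(c) for the new family finishes the proof. ∎

**Proposition 4.2.** *If $I$ is unobstructed, all points of $\Sigma_I$ near the origin are regular.*

*Proof.* Suppose that non-regular points accumulate at the origin. We show that $I$ is obstructed.

*Step 1: an initial solution.* For some compact face $\delta$ of $\pi Q$, with $\Delta=Q\cap\pi^{-1}(\delta)$, the system
$$a_i(t,u)=0\quad(i\in L),\qquad\theta_kg_\Delta(t,u,y)=0\quad(k\in M)$$
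has solutions with $u$ and $y$ in their tori and $(t,u)\to0$.

Let $w^0$ be a positive integer weight defining $\delta$. The function $g_\Delta$ is $w^0$-homogeneous in $y$ of positive degree, so we may rescale to make $y\to0$. Curve selection gives an arc of solutions with
$$u_j=\bar u_js^{\omega_j}+\cdots,\qquad y_k=\bar y_ks^{w_k}+\cdots.$$

Let $d_i=\min_{P_{e_i}}\omega$. Rescaling $y$ again replaces $w$ by $w+Nw^0$. Taking $N$ large, we may assume that $\sigma=Q^{(\omega,w)}$ lies in $\Delta$. We may also assume that $d=\min_Q(\omega,w)$ and all the $w_k$ exceed every $2d_i$.

Let $\bar a_i$ and $\bar g$ be the face functions, at $t=0$, of $a_i$ on $P_{e_i}^\omega$ and of $g$ on $\sigma$. By (F1) and Euler's identity for $w^0$,
$$\bar a_i(\bar u)=0,\qquad\theta_k\bar g(\bar u,\bar y)=0\quad(k\in M),\qquad\bar g(\bar u,\bar y)=0.\tag{3}$$

*Step 2: independence.* Give $x_i$ the weight $d-d_i>0$. A monomial divisible by $x_ix_j$ or by $x_iy_k$ then has weight greater than $d$. So the face function of $f_0$ for this positive weight is $\sum_{i\in L}x_i\bar a_i+\bar g$.

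By slightly changing the weights of the $x_i$, we see that the following are also compact face functions of $f_0$:
$$\sum_{i\in L'}x_i\bar a_i+\bar g\quad(L'\subseteq L),\qquad\qquad\sum_{i\in L'}x_i\bar a_i\quad(\emptyset\ne L'\subseteq L).\tag{4}$$

Put $\nu=(\theta_j\bar g(\bar u,\bar y))_{j\in I}$ and $\nu_i=(\theta_j\bar a_i(\bar u))_{j\in I}$. Suppose there is a non-trivial relation $\mu\nu+\sum\mu_i\nu_i=0$, normalized so that $\mu\in\{0,1\}$. Take $L'=\{i:\mu_i\neq0\}$. Set $x_i=\mu_i$ for $i\in L'$ and $x_i=1$ otherwise. By (3), the torus point $(\bar u,x,\bar y)$ is critical for one of the functions (4). This contradicts non-degeneracy, so $\nu$ and the $\nu_i$ are linearly independent.

*Step 3: the segments.* By (3) and (F1),
$$\nu_i\in\operatorname{dir}P_{e_i}^\omega\otimes\mathbb C,\qquad\nu\in(\operatorname{dir}\sigma\cap\mathbb R^I)\otimes\mathbb C.$$
Let $b\in\delta$ be the image of a relative interior point of $\sigma$. Then $\sigma\cap\pi^{-1}(b)=P_b^\omega\times\{b\}$, and this polytope has direction space $\operatorname{dir}\sigma\cap\mathbb R^I$.

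Expand the non-zero exterior product of $\nu$ and the $\nu_i$ in real bases of these direction spaces. Some term is non-zero, and it gives independent real vectors, one in each space. Each of these vectors is parallel to a segment of the corresponding polytope. So $I$ is obstructed. ∎

**Proof of Theorem A.** Suppose that $\Sigma_I$ accumulates at the origin. By Lemma 3.1(b) and (d), the set $\operatorname{Crit}(f_0)\cap\mathbb C^{*I}$ accumulates there too and has dimension $|I|-|L|$. So $I$ is unobstructed, either by hypothesis or by (1). Propositions 4.2 and 4.1 give (w)-regularity of all strata over $\Sigma_I$. Now apply (F3). ∎

**Proof of Corollary 1.** If $f_0$ is smooth at $0$, there is nothing to prove. Otherwise the first statement is immediate from Theorem A.

For the second statement, divide $f$ by a monomial so that no $z_i^2$ divides it, without changing $V$. By Euler's identity, a face function can be critical only where it vanishes, so the quotient is again a Newton family. By Lemma 3.1(a), the critical locus of the new $f_0$ lies in the union of the coordinate hyperplanes, and it contains none of them. So it has dimension at most $n-2\le1$. ∎

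## 5. Local tameness is combinatorial

The next result is in the spirit of Esterov's description of Newton polyhedra of discriminants as fibre polyhedra [Es]. Our proof is direct and needs only non-degeneracy.

**Proposition 5.1.** *Let $h$ be $P$-non-degenerate and locally tame along a vanishing subspace $\mathbb C^I$. Then $P$ satisfies the orthant condition at $I$.*

*Proof.* We may assume $I\ne\emptyset$. In this proof write $z=(u,y)$ with $y\in\mathbb C^{I^c}$, and put $\pi=\pi_I$. Fix a compact face $\delta$ of $\pi P$, and put $\Delta=P\cap\pi^{-1}(\delta)$. For a compact face $\sigma$ of $\Delta$, put $W_\sigma=\operatorname{dir}\sigma\cap\mathbb R^I$. We shall prove the inequality
$$m_\Delta(u,y)\le C\sum_{k\notin I}|\theta_kh_\Delta(u,y)|\tag{5}$$
for all small $u\in\mathbb C^{*I}$ and all $y\in\mathbb C^{*I^c}$.

*Step 1: (5) holds on generic tori.* Call $\omega\in\mathbb Z^I_{>0}$ *generic* if it is not orthogonal to any non-zero $W_\sigma$. We claim that (5) holds, with $C$ depending on $\omega$, whenever $|u_j|=r^{\omega_j}$ for all $j$ and $r$ is small.

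Suppose not. Rescale $y$ by homogeneity and apply curve selection. We obtain an arc along which the right side of (5) is $o(m_\Delta)$ and the orders of $u$ are proportional to $\omega$. The orders of the arc select a compact face $\sigma$ of $\Delta$ with $W_\sigma\perp\omega$. Hence $W_\sigma=0$.

At the leading coefficients of the arc we have $\theta_kh_\sigma=0$ for $k\notin I$. Euler's identity then gives $h_\sigma=0$. By (F1), the vector $(\theta_ih_\sigma)_{i=1}^n$ lies in $W_\sigma\otimes\mathbb C=0$. This contradicts non-degeneracy.

*Step 2: (5) holds for all small $u$.* Write $h_\Delta=\sum_{\beta\in\delta}b_\beta(u)y^\beta$. Let $E$ be the complex linear span of $\delta$, so that $\dim E=\dim Y_\delta$. Define
$$\Theta(u,\eta)=\sum_\beta b_\beta(u)\,\eta_\beta\,\beta\in E,\qquad\eta\in Y_\delta.\tag{6}$$
At $\eta=(y^\beta)_\beta$, this is the vector $(\theta_kh_\Delta)_{k\notin I}$.

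Let $U$ be a small polydisc in $\mathbb C^I$, and put $U^*=U\cap\mathbb C^{*I}$. By tameness and (F2), $\Theta(u,\eta)\ne0$ for $u\in U^*$ and $\eta\neq0$. Since $\Theta$ is linear in $\eta$, the map
$$U^*\times Y_\delta\to U^*\times E,\qquad(u,\eta)\mapsto(u,\Theta(u,\eta))$$
is proper with finite fibres. It is thus a branched covering, of some degree $N$.

For a vertex $(a,\beta)$ of $\Delta$, the function $\phi=u^a\eta_\beta$ satisfies its characteristic equation
$$\phi^N+\sum_{l=1}^Np_l(u,\Theta)\,\phi^{N-l}=0.$$
Up to sign, $p_l(u,e)$ is the $l$-th elementary symmetric function of the values of $\phi$ on the fibre over $(u,e)$. It is holomorphic on $U^*\times E$ and homogeneous of degree $l$ in $e$.

Expand $p_l=\sum_{\kappa\in\mathbb Z^I}p_{l,\kappa}(e)u^\kappa$. For generic $\omega$, Step 1 gives $|p_l|\le C|e|^l$ on the tori $|u_j|=r^{\omega_j}$. Cauchy's estimate yields
$$|p_{l,\kappa}(e)|\le C|e|^l\,r^{-\langle\omega,\kappa\rangle}.$$
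If $\kappa$ has a negative entry, some generic $\omega$ has $\langle\omega,\kappa\rangle<0$. Letting $r\to0$ gives $p_{l,\kappa}=0$.

So $p_l$ is holomorphic on $U\times E$, and $|p_l|\le C|e|^l$ for all small $u$. The characteristic equation now gives $|\phi|\le C|\Theta|$. Summing over the vertices proves (5).

*Step 3: conclusion.* Apply (5) along monomial arcs. By (F1), for every compact face $\sigma$ of $\Delta$, the functions $\theta_kh_\sigma$, $k\notin I$, have no common zero in the torus.

Write $h=\sum c_\alpha z^\alpha$. By (F2), the linear map $\eta\mapsto\sum_{\alpha\in\sigma}c_\alpha\eta_\alpha\pi(\alpha)$ vanishes on $Y_\sigma$ only at $0$. Its target, the span of $\pi(\sigma)$, has dimension $\dim\pi(\sigma)+1$. Therefore $\dim\sigma\le\dim\pi(\sigma)$, which means $W_\sigma=0$.

Finally, suppose that $P_b$ is not a translated orthant for some $b\in\delta$. Then it has a compact edge. Let $\sigma$ be the smallest face of $\Delta$ containing the midpoint of this edge. The fibre of $\sigma$ over $b$ is exactly that edge. The recession cone of $\sigma$ lies in $\mathbb R^I$, so $\sigma$ is compact. But $W_\sigma\neq0$, a contradiction. ∎

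## 6. Proof of Theorem B

The implication (2)⇒(3) is trivial, and (3)⇒(4) is Proposition 5.1.

### (4)⇒(1)

Apply Section 4 to the Newton family $F=\lambda f$ in the variables $(\lambda,z)$. Every $I\subseteq\{1,\dots,n\}$ is vanishing for $F$, and $\Sigma_I(F)=\{0\}\times(V\cap O_I)$.

If $I$ is not vanishing for $f$, the polyhedron $Q$ attached to $F$ is empty. Otherwise $F$ inherits the orthant condition at $I$. In both cases $I$ is unobstructed for $F$.

By Lemma 3.1 and Propositions 4.1 and 4.2, the sets $V\cap O_I$ are smooth and (w)-regular over one another. Each remaining stratum $O_J\setminus V$ is open in a linear subspace, so it is regular over the strata that meet its closure.

### (1)⇒(2)

Let $P$ be the polyhedron generated by the supports of all the $f_t$. By hypothesis, there are arbitrarily small $t_1$ for which $f_{t_1}$ is $P$-non-degenerate. We work in a small polydisc on which (1) holds.

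*Step 1: for non-vanishing $J$, the restriction $F=f|_{\mathbb C^p\times\mathbb C^J}$ has no critical point in $O_J$ near the origin.*

Near the origin, all critical points of $F$ lie in $V$. Since the hypersurface $V\cap O_J$ is smooth, the critical points in $O_J$ form a union of its connected components, namely those along which $F$ is not reduced.

The connected components of a Whitney stratification satisfy the frontier condition [GWPL]. So if these critical points accumulated at the origin, they would accumulate at every nearby point of $T$. This contradicts Lemma 2.1(b) at $(t_1,0)$, since $m_P>0$ on $O_J$. We shrink the polydisc accordingly.

*Step 2: the bad set is small.* For vanishing $I$, let $D_I$ be the set of $q\in O_I$ for which $f(q,\cdot)$ is not $\pi_IP$-non-degenerate. We must show that $D_I$ is empty. We first show that it is a proper analytic subset of $O_I$.

Define $\Theta$ as in (6), with coefficients now depending on $(t,u)$. By (F2), $D_I$ is the union over $\delta$ of the projections of the sets $\{\Theta=0\}\subset O_I\times\mathbb P(Y_\delta)$. So it is analytic, by Remmert's theorem.

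Now put $h=f_{t_1}$, and let $\Delta=P\cap\pi_I^{-1}(\delta)$, where $\delta$ is defined by a positive weight $w^0$. Substitute $(u,s^{w^0}y)$ in the inequality of Lemma 2.1(b) for $h$, and take leading terms in $s$. This shows that $dh_\Delta\neq0$ for all small $u\in\mathbb C^{*I}$ and all $y\in\mathbb C^{*I^c}$.

Thus $\{h_\Delta=0\}$ is smooth there. By Euler's identity, a critical point of $h_\Delta(u,\cdot)$ lies on this hypersurface, and it is a critical point of the projection to $u$. By Sard's theorem, $(t_1,u)\notin D_I$ for almost all small $u$. Since $O_I$ is connected in our polydisc, $D_I$ has ambient codimension greater than $n-|I|$.

*Step 3: the bad set is empty.* Near a point $q\in O_I$ we have $m_P\asymp m_{\pi_IP}$. Apply Lemma 2.1(b) with $(t,u)$ as the parameter. It shows that $q\notin D_I$ if and only if the inequality
$$m_P\le C\sum_{i\notin I}|\theta_if|\tag{$*_I$}$$
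holds near $q$.

We argue by descending induction on $|I|$. Fix $q\in O_I$, and let $q''\notin D_I$ be close to $q$. Then $q''\in O_J$ for some $J\supseteq I$. We check that $(*_I)$ holds near $q''$.

- If $J=I$, it holds because $q''\notin D_I$.
- If $J\supsetneq I$ is vanishing, then $(*_J)$ holds near $q''$ by induction, and it implies $(*_I)$.
- Suppose $J$ is non-vanishing. Apply (F4) to $F=f|_{\mathbb C^p\times\mathbb C^J}$ and the stratum $O_I$. By Step 1, $dF_{q''}\neq0$. If $dF_{q''}$ involved only $dt$ and $du$, then (F4) would give $1\le C|q''-q|$, which is false for $q''$ close to $q$. So $\theta_if(q'')\neq0$ for some $i\in J\setminus I$, and $(*_I)$ holds near $q''$.

Apply Lemma 2.2 to each vertex monomial of $P$ and the $n-|I|$ functions $\theta_if$, $i\notin I$. By Step 2, it extends $(*_I)$ across $D_I$. Hence $D_I=\emptyset$.

For $I=\emptyset$, this says that every $f_t$ is $P$-non-degenerate, so $f$ is a Newton family. For the other vanishing sets it is uniform local tameness. ∎

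## 7. Products and complete intersections

Let $f^1,\dots,f^k$ be non-zero holomorphic families that vanish on $T$ and have constant Newton polyhedra.

A subsystem $(f_0^j)_{j\in K}$ is *non-degenerate* if, for every positive weight, its face functions have independent differentials at their common zeros in the torus. Suppose its members all vanish on $\mathbb C^I$. It is *locally tame along* $\mathbb C^I$ if the same holds for the non-negative weights that vanish exactly on $I$, with $u\in\mathbb C^{*I}$ small and fixed.

**Corollary 2.** *Suppose that all subsystems are non-degenerate at $t=0$. Say that $I$ is* good *if every subsystem of $(f_0^j)$ that vanishes on $\mathbb C^I$ is locally tame along it. Put $X=\{f^1=\dots=f^k=0\}$, and let $X_0$ be its fibre over $t=0$.*

(a) *If every $I$ with $\dim_0(X_0\cap\mathbb C^{*I})\ge2$ is good, the sets $X\cap O_I$ form a Whitney stratification of $X$.*

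(b) *If every $I$ with $|I|\ge2$ is good, the sets $S^I(K)=\{q\in O_I:f^j(q)=0\iff j\in K\}$ form a Whitney stratification.*

In [EO3], tameness is required for all $I$ and all small $t$, with a uniform radius.

*Proof.* (a) We use the Cayley trick. Put $F=\sum_j\lambda_jf^j$. The face functions of $F_0$ have the form $\sum_{j\in K}\lambda_j(f_0^j)_w$, where $(f_0^j)_w$ is the face function for a weight $w$. So $F$ is a Newton family in $(\lambda,z)$.

For $I\subseteq\{1,\dots,n\}$, we have $\Sigma_I(F)=\{0\}\times(X\cap O_I)$. The function $g$ of Section 3 is $\sum\lambda_jf^j$, summed over those $f^j$ that vanish on $\mathbb C^I$.

If $I$ is good and $g\neq0$, then $g_0$ is non-degenerate and locally tame along $\mathbb C^I$. By Proposition 5.1, $Q$ satisfies the orthant condition at $I$, so $I$ is unobstructed for $F$. If $g=0$, then $I$ is trivially unobstructed.

For the remaining $I$, Lemma 3.1 and (1) show that either $\Sigma_I(F)$ is empty near the origin or $I$ is unobstructed. Propositions 4.1 and 4.2 now give (w)-regularity.

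(b) If $S^I(K)$ meets the closure of $S^J(K')$, then $I\subseteq J$ and $K'\subseteq K$. Let $X'$ be the zero set of the subsystem $K'$. Then $S^J(K')$ is open in $X'\cap O_J$, and $S^I(K)$ is a submanifold of $X'\cap O_I$.

Condition (w) passes to submanifolds of the smaller stratum, so the proof of (a), applied to $X'$, gives the claim. The cases $I=J$ and $K'=\emptyset$ are trivial. ∎

## 8. Arbitrary polyhedra, and sharpness

For any polyhedron, tameness can be replaced by genericity of finitely many coefficients. The proof is the usual transversality argument, and it does not make the generic set explicit.

**Proposition 8.1.** *Let $A$ be the finite set of coordinatewise minimal lattice points of a Newton polyhedron $P$. There is a non-empty Zariski open set $\Omega\subseteq\mathbb C^A$ with the following property. Every family $f=\sum_{\alpha\in P}c_\alpha(t)z^\alpha$ with $(c_\alpha(0))_{\alpha\in A}\in\Omega$ is Whitney equisingular.*

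*Proof.* Take an algebraic Whitney stratification of
$$\Big\{(\gamma,z)\in\mathbb C^A\times\mathbb C^n:\sum_{\alpha\in A}\gamma_\alpha z^\alpha=0\Big\}$$
in which $\mathbb C^A\times\{0\}$ is a union of strata. Let $\Omega\times\{0\}$ be the dense one among these.

Write $f=\sum_{\alpha\in A}h_\alpha(t,z)z^\alpha$. By minimality, $h_\alpha(t,0)=c_\alpha(t)$. The map $(t,z)\mapsto(h(t,z),z)$ is transverse to $\Omega\times\{0\}$. By condition (a), it is transverse to all strata near the origin. The pulled-back stratification of $V$ is therefore Whitney [GWPL], and it has $T$ as a stratum. ∎

The next two examples use the fact that, in four variables, degenerate points can lie arbitrarily close to a non-degenerate one (compare [ELT]).

**Example 8.2: Corollary 1 is sharp, even topologically.** Let
$$f_t=x^2y^2+a\,x^4+b\,y^4,\qquad a=u+v,\quad b=u+(1+t)v.$$
For any positive weight, the average of the weights of an $x^4$-term and a $y^4$-term exceeds the weight of $x^2y^2$. So no compact face contains terms of both kinds. The exponents on each compact face are then linearly independent, and $f$ is a Newton family.

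Let $\kappa=\tfrac12(1+\sqrt{1-4ab})$, a unit near the origin. Then
$$f_t=(\kappa x^2+by^2)\,(y^2+\kappa^{-1}ax^2).$$
Near the origin, $f_t^{-1}(0)$ is smooth off the plane $x=y=0$. At a point of this plane, the first factor is irreducible if $b=0$ and has two branches otherwise. The same holds for the second factor with $a$ in place of $b$.

Hence the points with exactly two local branches form the set $\{a=b=x=y=0\}$. This is a point for $t\ne0$ and a line for $t=0$. The number of local branches is the rank of the top local homology group, so it is a topological invariant. The germs $f_0^{-1}(0)$ and $f_t^{-1}(0)$ are therefore not homeomorphic. Here $n=4$ and $\dim\operatorname{Crit}(f_0)=2$.

**Example 8.3: conditions on the Newton boundary cannot suffice in general.** For $N\ge1$, let
$$f=x^5+(u+v)y^3+t(uv)^Nx^2y^2.$$
The exponent of the last term lies in the interior of $P=\Gamma_+(f_0)$. The compact faces of $P$ contain only three lattice points, so every non-degenerate principal part is a rescaling of $f_0$. We show that this Newton family is not Whitney equisingular, however large $N$ is.

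Suppose it is. Let $S$ be the stratum through the point $q$ with $t=x=y=0$ and $u=-v\neq0$ small. By condition (a) along $T$, we have $dt\ne0$ on $T_qS$.

At $q$, use the coordinates $c=t(uv)^N$, $a=u+v$, $u$, $x$, $y$. Then
$$f=x^5+ay^3+cx^2y^2.$$
Multiplicity is constant along connected Whitney strata [H], and the multiplicity is $4$ only on $\{a=x=y=0\}$. So near $q$, the stratum $S$ lies in this set and contains a curve $u=u(c)$.

At points with $u=u(c)$, (F4) gives
$$|x^2y^2|\le C\,|(a,x,y)|\,|df|.$$
Fix a small $c\neq0$, choose $k$ with $k^2=-5/(2c)$, and take
$$x=s^2,\qquad y=ks^3,\qquad a=-\frac{2cs}{3k}.$$
Then $\partial_xf=\partial_yf=0$. As $s\to0$, we have $|(a,x,y)|\sim|a|$ and $|df|\sim|y|^3$. The inequality gives $3/(2|c|)\le C$, which is false for small $c$.

So, for this polyhedron, no condition on the coefficients of the boundary faces, compact or not, can ensure Whitney equisingularity.
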